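\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Nested Blocks and the Converse of Kneser's Theorem]
{Nested Blocks and\\ the Converse of Kneser's Theorem in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IR{{\mathbb R}}
\def\IC{{\mathbb C}}
\def\IZ{{\mathbb Z}}
\def\IB{{\mathbb B}}
\def\GG{{\mathcal G}}
\def\In{\subseteq}
\def\sq{\operatorname{sq}}
\def\dom{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{localclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We determine which sets occur as cross-sections of the solution funnel of a continuous ordinary differential equation in the plane. Such a funnel section is a continuum by Kneser's Theorem, and Pugh showed that not every continuum occurs. Our main result is that a planar continuum is a funnel section of a planar equation if and only if it is a continuous image of a continuum of trivial shape. An equivalent condition is that, for each point of its complement, it is the projection of a continuum in the universal cover of the plane punctured at that point. In particular, every Jordan curve is a funnel section, and being a funnel section is a topological property of planar continua. This answers the question of Pugh and Wu on Jordan curves and the planar case of their question on topological invariance. The proof uses an inverse limit construction with nested blocks and combines it with a method for unwinding complementary domains.\\[0.2cm]
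{\bf Keywords:} Funnel sections, Kneser's Theorem, planar continua, inverse limits, compact generators, fragmentation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the sets that can be reached from a single initial value by the solutions of a differential equation
\[y'=f(t,y),\qquad y(0)=p,\]
where $f:[0,1]\times\IR^m\to\IR^m$ is continuous and has compact support. Solutions exist, but they need not be unique. The union of their graphs is the {\em funnel} of $p$, and the set of their values at time $1$ is a {\em funnel section} in $\IR^m$. The basic result on these sets is more than a hundred years old \cite{Kne23}.

\begin{theorem}[Kneser 1923]
Every funnel section is a continuum, i.e., it is non-empty, compact and connected.
\end{theorem}

The converse problem is to decide which continua are funnel sections. It was studied systematically by Pugh \cite{Pug75}. He proved that a spiral together with its limit circle is not a funnel section in any dimension. He also proved that a continuum in $\IR^m$ is a funnel section if its complement is diffeomorphic to the complement of a point, which covers all planar continua that do not separate the plane. Shape properties of funnel sections were studied by Rogers \cite{Rog77}.

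For continua that separate the plane the problem has remained open. Pugh and Wu \cite{PW12} ask whether being a funnel section is a topological property or depends on the embedding. As the simplest case they ask whether every Jordan curve is a funnel section of a planar equation. They prove this for curves that can be pierced by a sufficiently regular arc, and they show that this hypothesis is not generic.\footnote{See also \cite{Bur20} for Jordan curves that are hard to cross by rectifiable arcs.}

Our main result, proved in Section~\ref{sec:plane}, solves the converse problem in the plane.

\begin{theorem}[Planar funnel sections]\label{thm:intro}
A continuum $A\In\IR^2$ is a funnel section in $\IR^2$ if and only if it is a continuous image of a continuum of trivial shape.
\end{theorem}

The condition does not refer to the embedding, so in the plane both questions have a positive answer. Its necessity follows from a theorem of Aronszajn \cite{Aro42}. What is new is its sufficiency, with no restriction on the number or the boundaries of the complementary domains of $A$.

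An analogous realization problem appears in the work of Brattka, Le Roux, Miller and Pauly on connected choice \cite{BLMP19}. They obtain a given continuum as a fixed point set by summing ever smaller displacements along nested neighborhoods. They also encode information into continua, which is easy with a third coordinate. In the plane they replace this coordinate by an inverse limit of blocks, each of which is embedded into a thin part of its predecessor. The information is read off after undoing the embeddings, so it does not matter how much they distort.

In Section~\ref{sec:trees} we use a similar nesting of blocks for differential equations. We line up finitely many blocks along the time axis. Each block is embedded into a tiny part of itself, a construction of the same kind is run inside the image, and the embedding is undone. The distortion now makes the velocities summable, while it has no effect on where solutions end. As a first application, we show in Section~\ref{sec:peano} that every Peano continuum is a funnel section of the space in which it lies. This already settles the case of Jordan curves.

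Most of the work is needed for continua that are not locally connected. Here we shrink all complementary domains of $A$ until their complement is a Peano continuum. This defines a smooth map on $\IR^2\setminus A$, which usually has no continuous extension to the plane. Maps of this kind are introduced in Section~\ref{sec:shrinkings}. In Section~\ref{sec:unwinding} we unwind them in an annulus and thereby split them into finitely many maps of the same kind that live in discs. In Section~\ref{sec:realization} we repeat the splitting infinitely often. The resulting nested blocks realize the original map by a continuous differential equation.

\section{Fields and Funnels}\label{sec:fields}

We first fix our notation and collect the known results that we need. A {\em field} on $\IR^m$ is a continuous map $f:[0,1]\times\IR^m\to\IR^m$ with compact support, and $\|f\|$ is its supremum norm. It is {\em supported in} $B$ if it vanishes outside $[0,1]\times B$. Through every point of $[0,1]\times\IR^m$ passes a solution of $y'=f(t,y)$ that is defined on $[0,1]$. The {\em relation} of $f$ is
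\[\Phi_f:=\{(y(0),y(1)):y\text{ is a solution}\}.\]
We treat relations as multi-valued maps, so the funnel sections are the sets $\Phi_f(p)$.

A change of time does not affect $\Phi_f$, and we assume that all fields vanish for $t=0$ and $t=1$. The {\em concatenation} $f_1*\dots*f_n$ equals $nf_i(nt-i+1,x)$ on the $i$--th of $n$ equal time intervals. The {\em reverse} of $f$ is $\overline f(t,x):=-f(1-t,x)$. For a diffeomorphism $h$ we put $(h_*f)(t,h(x)):=Dh(x)f(t,x)$. Then
\[\Phi_{f_1*\dots*f_n}=\Phi_{f_n}\circ\dots\circ\Phi_{f_1},\qquad
\Phi_{\overline f}=\Phi_f^{-1},\qquad \Phi_{h_*f}=h\circ\Phi_f\circ h^{-1}.\]
For $B\In\IR^m$ we write $B^\circ$ for the interior and
\[[B]:=(B\times B)\cup\{(x,x):x\in\IR^m\}.\]
If $f$ is supported in a closed set $B$, then $\Phi_f\In[B]$. For open $U$ we denote by $\GG(U)$ the group of time-one maps of smooth fields that are supported in compact subsets of $U$.

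A continuum has {\em trivial shape} if and only if it is homeomorphic to the intersection of a decreasing sequence of compact absolute retracts \cite{Hym69}.

\begin{fact}[Aronszajn \cite{Aro42}]\label{fact:aronszajn}
For every field and every point $p$, the solutions with $y(0)=p$ form a continuum of trivial shape in the uniform metric.
\end{fact}

We identify $\IR^2$ with $\IC$ and write $\widehat\IC$ for the Riemann sphere. The following notion is used for annular continua in surface dynamics, see \cite{JP15}.

\begin{definition}[Compact generators]
Let $A\In\IC$ be a continuum and $q\notin A$. A {\em generator of $A$ at $q$} is a continuum $C\In\IC$ with $q+\exp(C)=A$. We say that $A$ {\em has compact generators} if it has a generator at every $q\notin A$.
\end{definition}

\begin{proposition}[Necessary condition]\label{prop:necessary}
If $A\In\IC$ is a continuous image of a continuum of trivial shape, then $A$ has compact generators.
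\end{proposition}
\begin{proof}
Let $g:\Sigma\to A$ be continuous and onto, where $\Sigma$ is a decreasing intersection of compact absolute retracts, and let $q\notin A$. The map $g-q:\Sigma\to\IC\setminus\{0\}$ extends to a neighborhood of $\Sigma$ and hence to one of these retracts. So it has a continuous logarithm, and the range of this logarithm on $\Sigma$ is a generator at $q$.
\end{proof}

A {\em disc} is a compact subset of $\IC$ that is bounded by a Jordan curve. An {\em annulus} is obtained from a disc by removing the interior of a disc that lies in its interior; the removed set is its {\em hole}. The boundary curves are smooth only if we say so. We freely use the Schoenflies Theorem, the Riemann Mapping Theorem and elementary differential topology of surfaces. In addition, we need the following classical results; see \cite[Proposition~2.14]{Pom92} for (2) and \cite[Chapter~VI]{Why42} for (3) and (4).

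\begin{fact}[Plane topology]\label{fact:plane}\mbox{}
\begin{enumerate}
\item Every annulus is mapped onto a round annulus by a homeomorphism that is conformal in the interior.
\item Let $\varphi$ map the open unit disc conformally onto a bounded domain $G$. If a curve in $G$ converges to a point of $\partial G$, then its preimage converges to a point of the unit circle. Curves with different limits have preimages with different limits.
\item Any two components of a compact subset of $\widehat\IC$ are separated by a Jordan curve that misses this set.
\item A continuum in $\widehat\IC$ is locally connected if all its complementary domains have locally connected boundaries and, for each $\varepsilon>0$, only finitely many of them have diameter greater than $\varepsilon$.
\end{enumerate}
\end{fact}

\section{Relations and Trees of Blocks}\label{sec:trees}

The purpose of this section is to construct fields from data that involve no bounds on velocities. A {\em block} in $\IR^m$ is a set $e(\IB)$, where $\IB$ is the closed unit ball and $e$ is a smooth embedding of a neighborhood of $\IB$ into $\IR^m$.

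\begin{definition}[Tree of blocks]
A {\em tree of blocks} is a finitely branching rooted tree in which each node $v$ carries a block $B_v$ and a finite non-empty word such that
\begin{enumerate}
\item $B_w\In B_v^\circ$ for every child $w$ of $v$,
\item the letters of the word are elements of $\GG(B_v^\circ)$ and children of $v$, and every child occurs exactly once.
\end{enumerate}
We put $\Gamma_v^0:=[B_v]$, and we obtain $\Gamma_v^{k+1}$ by applying the letters of the word of $v$ one after the other, where a child $w$ stands for $\Gamma_w^k$. For the root we omit the index $v$. The tree {\em represents} the relation $\bigcap_{k}\Gamma^k$.
\end{definition}

Since $[B_v]$ is transitive, we have $\Gamma_v^1\In\Gamma_v^0$, and by induction the relations $\Gamma_v^k$ decrease with $k$. The next theorem is our counterpart of the inverse limit construction in \cite{BLMP19}. The conjugation by a contraction in its proof is familiar from the Alexander trick.

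\begin{theorem}[Nested blocks]\label{thm:blocks}
Every relation that is represented by a tree of blocks is the relation of a field.
\end{theorem}
\begin{proof}
Let $w$ be a child of $v$, and let $B_w=e(\IB)$, where $e$ embeds a slightly larger ball $\IB'$ into $B_v^\circ$. Let $\chi$ be a smooth function that equals $1$ on $\IB$ and is supported in the interior of $\IB'$. For $0<\lambda<1$ let $r:[0,1]\to[\lambda,1]$ be smooth and constant near both ends, with $r(0)=1$, $r(1)=\lambda$ and $|r'|\leq2$. The field
\[(t,x)\mapsto r'(t)\,\frac{x}{r(t)}\,\chi\Big(\frac{x}{r(t)}\Big)\]
is bounded independently of $\lambda$, and its time-one map is $x\mapsto\lambda x$ on $\IB$. Transporting it by $e$, we obtain a smooth field $c_w$ that is supported in $B_v^\circ$ and has a time-one map $h_w$ with
\[\|c_w\|\leq L_w\quad\text{and}\quad \|Dh_w(x)\|\leq L_w\lambda\text{ for }x\in B_w.\]
Here $L_w$ does not depend on $\lambda=\lambda_w$, which we fix below. For fields $F,F'$ supported in $B_w$ we put $E_wF:=c_w*(h_w)_*F*\overline{c_w}$ and obtain
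\begin{equation}\label{eq:conjugate}
\Phi_{E_wF}=\Phi_F,\qquad\|E_w0\|\leq3L_w,\qquad\|E_wF-E_wF'\|\leq3L_w\lambda_w\|F-F'\|.
\end{equation}

For every letter in $\GG(B_v^\circ)$ we fix a smooth field that generates it. Let $F_v^0:=0$, and let $F_v^{k+1}$ be the concatenation along the word of $v$ of these fields and of the fields $E_wF_w^k$. All $F_v^k$ are supported in $B_v$. By (\ref{eq:conjugate}) there is a number $M_v\geq1$ with $\|F_v^1\|\leq M_v$ for all choices of the parameters $\lambda_w$. We take $M_v$ so large that any two points of $B_v$ are joined by a smooth path $[0,1]\to B_v$ of speed at most $M_v$. Now we choose the parameters such that
\[3n_vL_w\lambda_wM_w\leq\tfrac12,\]
where $n_v$ is the length of the word of the parent $v$ of $w$. Induction on $k$ yields $\|F_v^{k+1}-F_v^k\|\leq2^{-k}M_v$ for all $v$. Hence $F_v^k$ converges uniformly to a field $F_v$ that is supported in $B_v$.

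The limits satisfy the same recursion. By (\ref{eq:conjugate}), $\Phi_{F_v}$ is therefore the composition along the word of $v$ in which each child $w$ stands for $\Phi_{F_w}$. Since $\Phi_{F_v}\In[B_v]$ for all $v$, induction gives $\Phi_{F_v}\In\Gamma_v^k$ for all $k$.

For the other inclusion we show that every pair in $\Gamma_v^k$ is joined by a piecewise $C^1$ curve $z$, which either stays in $B_v$ or is constant outside $B_v$, such that
\[|z'(t)-F_v^k(t,z(t))|\leq2^{-k}M_v\]
except at finitely many times. For $k=0$ this holds by the choice of $M_v$. For a pair in $\Gamma_v^{k+1}$ we choose intermediate points between the letters and follow the smooth fields exactly. At a child $w$ we follow $c_w$, then $h_w\circ z_w$, and then $\overline{c_w}$, where $z_w$ is given by the induction hypothesis. The error vanishes if $z_w$ is constant outside $B_w$, and otherwise it is at most $3n_vL_w\lambda_w2^{-k}M_w\leq2^{-k-1}M_v$.

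If a pair lies in all $\Gamma_v^k$, then the corresponding curves are uniformly Lipschitz. A subsequence converges uniformly, and its limit satisfies the integral equation of $F_v$. Thus $\Phi_{F_v}=\bigcap_k\Gamma_v^k$ for every node $v$, in particular for the root.
\end{proof}

\section{Peano Continua}\label{sec:peano}

Our first application needs only words that consist of children. A {\em Peano continuum} is a locally connected continuum. By the Hahn--Mazurkiewicz Theorem these are exactly the continuous images of $[0,1]$.

\begin{proposition}[Peano continua]\label{prop:peano}
For every Peano continuum $P\In\IR^m$ there is a field on $\IR^m$ whose relation is $[P]$.
\end{proposition}
\begin{proof}
Let $\gamma:[0,1]\to P$ be continuous and onto. We assign to each node $v$ a closed interval $I_v$ and a round ball $B_v$ with $\gamma(I_v)\In B_v^\circ$, starting with $[0,1]$ and a large ball. Given $v$ on level $k-1$, we use uniform continuity to divide $I_v$ into finitely many closed intervals whose images lie in the interiors of balls $B_w\In B_v^\circ$ of diameter at most $2^{-k}$. The word of $v$ lists the corresponding children from left to right.

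Then $\Gamma^k$ is the composition of the relations $[B_v]$ of level $k$, in the order of their intervals. It contains $(\gamma(s),\gamma(1))$ for every $s$: one stays at $\gamma(s)$ until an interval that contains $s$ is reached, and from then on one jumps to the image of the right endpoint of each interval. For $k\geq1$, the relation $\Gamma^k$ is contained in $[N_k]$, where $N_k$ is the closed $2^{-k}$--neighborhood of $P$. So Theorem~\ref{thm:blocks} yields a field $f$ with $P\times\{\gamma(1)\}\In\Phi_f\In[P]$, and the relation of $f*\overline f$ is $[P]$.
\end{proof}

This answers the question of Pugh and Wu on Jordan curves.

\begin{corollary}[Jordan curves]
Every Jordan curve in the plane is a funnel section in $\IR^2$.
\end{corollary}

\section{Shrinkings}\label{sec:shrinkings}

From now on we work in the plane. We introduce a class of partial maps that contains the shrinking of complementary domains described in the introduction, as well as all the pieces into which we are going to split it.

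A family of connected sets has {\em bounded winding around} $q$ if $\arg(x-q)$ has a continuous branch on each of them and the oscillations of these branches have a common finite bound. A {\em crosscut} of a simply connected domain $W$ is an open arc in $W$ whose closure is an arc with two distinct endpoints in $\partial W$. It divides $W$ into two {\em sides}.

If $R$ is a disc or an annulus and $Z\In R$ is compact, then $R\setminus Z$ is a surface with boundary $\partial R\setminus Z$, and its components are open and closed in it. Those that miss $\partial R$ are exactly the components of $\IC\setminus Z$ that are contained in $R$. We call them {\em enclosed}.

\begin{definition}[Shrinking]\label{def:shrinking}
Let $R$ be a disc or an annulus. A {\em shrinking in $R$} is given by a compact set $Z\In R$, a family of components of $R\setminus Z$, called {\em chambers}, and a smooth embedding $\psi:\IC\setminus Z\to\IC\setminus Z$ with the following properties.
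\begin{enumerate}
\item[(S1)] The map $\psi$ sends each chamber into itself. It is the identity outside the chambers and on a neighborhood of $\partial R\setminus Z$.
\item[(S2)] A chamber $W$ that meets $\partial R$ is homeomorphic to a closed half-plane, and its {\em mouth} $W\cap\partial R$ is an open arc with two distinct endpoints. An enclosed chamber $W$ is simply connected and has a marked crosscut $\gamma_W$ on a neighborhood of which $\psi$ is the identity.
\item[(S3)] Every enclosed component $U$ of $R\setminus Z$ contains a marked point $q_U$ around which the chambers other than $U$ have bounded winding. If $U$ is a chamber, then $q_U\in\gamma_U$, and the two sides of $\gamma_U$ have bounded winding around $q_U$ too.
\end{enumerate}
We call $R$ the {\em carrier} of $\psi$ and of $\psi^{-1}$.
\end{definition}

The bounds in (S3) may depend on $U$. There are only countably many chambers, since each has interior points.

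All our examples are built from one formula. We fix a diffeomorphism $\kappa:[0,\infty)\to[0,1)$ that is the identity near $0$. For smooth $\eta:\IR\to(0,1)$ we put
\[\sq_\eta:\IR\times[0,1]\to\IR\times[0,1),\quad(s,t)\mapsto\big(s,\eta(s)\,\kappa(t/\eta(s))\big).\]
This is a smooth embedding that is the identity near $\IR\times\{0\}$ and squeezes the closed strip into the region below the graph of $\eta$.

\begin{lemma}[Elementary operations]\label{lem:operations}
Let $\psi$ be a shrinking in $R$ with compact set $Z$.
\begin{enumerate}
\item For any subfamily of the chambers, the map that equals $\psi$ on them and is the identity elsewhere is a shrinking in $R$, called a {\em part} of $\psi$. For every finite partition of the family of chambers, $\psi$ is the composition of the corresponding parts.
\item If a disc or annulus $R'\In R$ contains all chambers, then $\psi$ extends by the identity to a shrinking in $R'$ with compact set $Z\cap R'$.
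\item If $D\supseteq R$ is open and $g\in\GG(D\setminus Z)$, then $\psi=g'\circ\psi\circ g$ for some $g'\in\GG(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every point of $\IC\setminus Z$ has a neighborhood that meets no chamber except possibly the one that contains the point. This gives (1) and the property (S1) in (2). In (2), a chamber $W$ is a component of $R'\setminus Z$, and $W\cap\partial R'=W\cap\partial R$ because $W$ is open in $R$. Moreover, every enclosed component of $R'\setminus Z$ is an enclosed component of $R\setminus Z$. So (S2) and (S3) are inherited. For (3), we push a field that generates $g^{-1}$ forward by $\psi$ and extend it by zero. Its time-one map $g'$ equals $\psi g^{-1}\psi^{-1}$ on the range of $\psi$.
\end{proof}

The next lemma will show that bounded winding survives certain changes of coordinates, even though they may be discontinuous along $Z$.

\begin{lemma}[Bounded twisting]\label{lem:twisting}
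Let $\sigma$ be a shrinking in a disc $S$ that has no enclosed chambers. Let $q$ be one of its marked points or a point of the unbounded component of $\dom(\sigma)$. Then
\[x\mapsto\arg\frac{\sigma(x)-\sigma(q)}{x-q}\]
has a bounded continuous branch on $\dom(\sigma)\setminus\{q\}$.
\end{lemma}
\begin{proof}
Suppose first that $q$ is a marked point or that $q\notin S$. Then $\sigma(q)=q$, and the chambers have bounded winding around $q$, by (S3) or because $S$ is compact and simply connected. Let $\vartheta_H$ be a branch of $\arg(x-q)$ on the chamber $H$. The function that equals $\vartheta_H\circ\sigma-\vartheta_H$ on each $H$ and vanishes elsewhere is as required.

Every $g\in\GG(\IC)$ has the stated property at every point: along a smooth flow $g_t$, the angular velocity of $g_t(x)-g_t(q)$ is bounded by a Lipschitz constant of the field. In the remaining case we choose $g\in\GG(\dom(\sigma))$ with $g(q)\notin S$ and write $\sigma=g'\circ\sigma\circ g$ by Lemma~\ref{lem:operations}~(3). The sum of the branches for the three factors is a bounded branch for $\sigma$ at $q$.
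\end{proof}

\section{Unwinding in an Annulus}\label{sec:unwinding}

This section contains the main geometric step. For diffeomorphisms of an annulus, Militon \cite{Mil14} bounds the number of factors supported in discs in terms of the amount of rotation. We need a statement in this spirit for shrinkings, and it is essential that the factors are again shrinkings or their inverses. The difficulty is that chambers can run back and forth around the hole infinitely often, with other chambers trapped in their folds.

\begin{proposition}[Unwinding]\label{prop:unwinding}
Let $\psi$ be a shrinking in an annulus $R$. Suppose that all mouths lie in one closed arc of $\partial R$ and that the chambers have bounded winding around a point $q$ of the hole. Then $\psi$ is a restriction of a finite composition of shrinkings in discs contained in $R$ and of inverses of such shrinkings.
\end{proposition}
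\begin{proof}
We pull back the outermost folds of all chambers at once, and we repeat this until the chambers fit into a sector. The proof is divided into five parts.\\

\noindent{\bf Preparation.}
By Fact~\ref{fact:plane}~(1) there are coordinates $(r,\theta)\in[0,h]\times\IR/2\pi\IZ$ on $R$ that are conformal in the interior. After a rotation, all mouths lie in $\{|\theta|\leq\alpha\}$ for some $0\leq\alpha<\pi$. The difference of $\theta$ and $\arg(x-q)$ has a bounded continuous branch on $R$. Hence we can choose a real branch $\theta_W$ of $\theta$ on each chamber $W$ such that
\begin{equation}\label{eq:branches}
\text{the $\theta_W$ are uniformly bounded, and $|\theta_W|\leq\alpha$ on the mouth of $W$.}
\end{equation}

Let $\varepsilon>0$, and let $a>\alpha$ be such that $\theta_W<a+\pi$ for all $W$ and such that the radial arc $J:=\{\theta=a\}$ contains no endpoint of a marked crosscut. The latter condition excludes only countably many values. Let $S:=\{a\leq\theta\leq a+\pi\}$, which is a disc, and let $\theta_S:S\to[a,a+\pi]$ be the branch of $\theta$ on $S$. We will show that
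\begin{equation}\label{eq:step}
\psi=\sigma^{-1}\circ\psi'\circ\sigma\circ\psi_0\quad\text{on }\IC\setminus Z,
\end{equation}
where $\psi_0$ and $\sigma$ are shrinkings in $S$ and $\psi'$ is a shrinking in $R$. The chambers of $\psi'$ will have branches that satisfy (\ref{eq:branches}), are at most $a+\varepsilon$, and are at least the infimum of the old branches.

Let $\psi_0$ be the part of $\psi$ on the chambers that are contained in $S^\circ$. It is a shrinking in $S$ by Lemma~\ref{lem:operations}. Let $\psi_1$ be the remaining part. In the next three parts of the proof, $W$ ranges over the chambers of $\psi_1$.\\

\noindent{\bf The top sheet and its hull.}
A {\em slice} is a component $K$ of $S\setminus Z$ that lies in some $W$. Every slice meets $\partial S$, since otherwise it would be open and closed in $W$, which would give $W=K\In S^\circ$. On $K$ we have $\theta_W=\theta_S+2\pi k(K)$ for an integer $k(K)\leq0$. The {\em top sheet}
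\[T:=\bigcup_W\{x\in W:\theta_W(x)\geq a\}\]
is the union of the slices with $k(K)=0$. So it is open and closed in $S\setminus Z$. It misses $\partial R$ because $a>\alpha$, and it misses the side $\{\theta=a+\pi\}$ because $\theta_W<a+\pi$. Thus $T\cap\partial S\In J\setminus\partial R$, and every component of $T$ meets $J$.

We identify $S$ with the rectangle $[0,h]\times[0,\pi]$ in an auxiliary plane, so that $J$ lies on the real axis. The union $T^*$ of $T$ and its mirror image is an open subset of $Q:=(0,h)\times(-\pi,\pi)$. Let $\widehat T$ be the complement of the component of $\widehat\IC\setminus T^*$ that contains $\infty$. Then $\widehat T$ is open and symmetric, $T^*\In\widehat T\In Q$ and $\partial\widehat T\In\partial T^*$. Its components are simply connected because its complement is connected. Moreover,
\begin{equation}\label{eq:hull}
\text{$\widehat T$ is the union of all discs whose boundary lies in $T^*$.}
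\end{equation}
This is clear for points of $T^*$, and for the other points it follows from Fact~\ref{fact:plane}~(3).

By (\ref{eq:hull}), every component $\widehat H$ of $\widehat T$ contains a component of $T^*$. So it meets the real axis and is symmetric. A Riemann map that is normalized at a real point respects the symmetry. It provides a conformal map $\varphi_H:\IR\times(-1,1)\to\widehat H$ with
\[H:=\widehat H\cap S=\varphi_H(\IR\times[0,1))\quad\text{and}\quad H\cap\partial S=\varphi_H(\IR\times\{0\})\In J.\]
We call these sets $H$ {\em pockets}, and we regard them as subsets of $R$. A boundary point of $\widehat T$ in $S$ lies in $\overline T\setminus T$ and hence in $Z$. Therefore the pockets are components of $S\setminus Z_\sigma$, where
\[Z_\sigma:=(Z\cap S)\setminus\widehat T.\]
Note that the pockets can contain parts of $Z$ and slices with $k(K)<0$.\\

\noindent{\bf The compression.}
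On each pocket $H$ we put $\sigma:=\varphi_H\circ\sq_\eta\circ\varphi_H^{-1}$, where $\eta=\eta_H$ is so small that $\theta_S<a+\varepsilon$ on $\sigma(H)$. On the rest of $\IC\setminus Z_\sigma$ we let $\sigma$ be the identity.

\begin{localclaim}\label{claim:sigma}
The map $\sigma$ is a shrinking in $S$ whose chambers are the pockets. Each enclosed component of $S\setminus Z_\sigma$ is an enclosed component of $R\setminus Z$ and has the same marked point.
\end{localclaim}
\begin{proof}
Properties (S1) and (S2) hold by construction. Let $U$ be an enclosed component of $S\setminus Z_\sigma$. It is not a pocket, so it misses $\widehat T$ and hence $Z$. As $\partial U\In Z$, it is an enclosed component of $R\setminus Z$. The chambers $W$ that meet $T$ differ from $U$. By (S3) there is a bound $N$ for the oscillation of $\arg(x-q_U)$ on all of them.

We fix a branch $\vartheta$ of $\arg(x-q_U)$ on $J$. Each pocket $H$ is simply connected and has a connected mouth, so $\vartheta$ extends from the mouth to a branch on $H$. Every component of $T\cap H$ meets the mouth and lies in one chamber $W$. Hence $|\vartheta|\leq N+\max_J|\vartheta|$ on $(T\cup J)\cap H$. By (\ref{eq:hull}), every point of $H$ lies in a compact subset of $H$ whose boundary is contained in $T\cup J$. Since $\vartheta$ has no local extrema at interior points, the same bound holds on all of $H$. It does not depend on $H$, which proves (S3).
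\end{proof}

\noindent{\bf The conjugated shrinking.}
Let $Z':=\IC\setminus\sigma(\IC\setminus Z)$ and $\psi':=\sigma\circ\psi_1\circ\sigma^{-1}$ on $\IC\setminus Z'$. Then (\ref{eq:step}) holds.

\begin{localclaim}
The map $\psi'$ is a shrinking in $R$ with the chambers $\sigma(W)$, the marked crosscuts $\sigma(\gamma_W)$ and the marked points $\sigma(q_U)$.
\end{localclaim}
\begin{proof}
The map $\sigma$ restricts to a diffeomorphism $\IC\setminus Z\to\IC\setminus Z'$ that is the identity outside $R$ and near $\partial R\setminus Z$. This gives (S1) and (S2), except for the assertion that $\sigma(\gamma_W)$ is a crosscut. By Claim~\ref{claim:sigma}, Lemma~\ref{lem:twisting} applies at every point $q_U$, and this gives (S3).

The curve $\sigma(\gamma_W)$ is closed in $\IC\setminus Z'$. So it remains to show that its two ends converge to distinct points. Consider an end of $\gamma_W$ with limit $z$. By the choice of $a$ we have $z\notin J$, so some tail of this end misses $J\cup Z$. The boundary of the union of the pockets lies in $J\cup Z$. Hence the tail either misses all pockets or lies in one pocket $H$.

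In the first case $\sigma$ fixes the tail, and $z$ lies in no pocket. In the second case the preimage of the tail under $\varphi_H$ converges to a point $\zeta\in\IR\times(0,1]$. This is clear if $z\in\widehat H$. Otherwise it follows from Fact~\ref{fact:plane}~(2); the limits $\pm\infty$ are excluded because they belong to the two ends of the mouth, which converge to points of $J$. The image of the tail under $\sigma$ therefore converges to $\varphi_H(\sq_\eta(\zeta))\in H$. If both tails lie in the same pocket, then their points $\zeta$ are distinct, again by Fact~\ref{fact:plane}~(2). In all cases the two new limits are distinct.
\end{proof}

We define a branch $\theta'$ of $\theta$ on $\sigma(W)$ by
\[\theta'(\sigma(x)):=\begin{cases}\theta_W(x)+\theta_S(\sigma(x))-\theta_S(x)&\text{if $x$ lies in a pocket,}\\ \theta_W(x)&\text{otherwise.}\end{cases}\]
It is continuous, and it agrees with $\theta_W$ on the mouth of $W$. If $x$ lies in no pocket, then $x\notin T$ and $\theta'(\sigma(x))=\theta_W(x)<a$. If $x$ lies in a pocket $H$, then so does the slice $K$ of $x$. This slice meets $H\cap\partial S\In J$, so $a+2\pi k(K)$ is a value of $\theta_W$. Furthermore,
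\[a+2\pi k(K)\leq\theta'(\sigma(x))<a+2\pi k(K)+\varepsilon\leq a+\varepsilon.\]
Hence the new branches have the bounds that we announced after (\ref{eq:step}).\\

\noindent{\bf Iteration.}
We fix $\beta\in(\alpha,\pi)$ and $\varepsilon:=(\beta-\alpha)/3$. If the supremum $b$ of the branches is at least $\beta$, then we apply (\ref{eq:step}) with an admissible $a$ strictly between $\max(\alpha,b-\pi)$ and $\max(\alpha,b-\pi)+\varepsilon$. The new supremum is at most $\max(\alpha,b-\pi)+2\varepsilon$. After finitely many steps it is below $\beta$. We then proceed in the same way with $-\theta$ in place of $\theta$. This raises the infimum above $-\beta$ and does not increase the supremum. Now all remaining chambers lie in the disc $\{|\theta|\leq\beta\}$, and by Lemma~\ref{lem:operations}~(2) the remaining map is a shrinking in this disc.
\end{proof}

\section{The Realization of Shrinkings}\label{sec:realization}

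We now show that every shrinking in a disc is induced by a field. For this purpose we split it in such a way that a prescribed part of its domain is moved by smooth flows only.

\begin{definition}[Factorization]
Let $D$ be the interior of a planar block. A {\em factorization of a map $\psi$ in $D$} is a finite sequence of maps whose composition extends $\psi$, where each factor is an element of $\GG(D)$, a shrinking in a disc contained in $D$, or the inverse of such a shrinking. It {\em spares} a set $X\In\dom(\psi)$ if the carrier of every factor of the last two kinds misses the image of $X$ under the preceding factors.
\end{definition}

If a factorization of $\psi$ spares $X$, then the inverted sequence is a factorization of $\psi^{-1}$ that spares $\psi(X)$.

\begin{proposition}[Fragmentation]\label{prop:fragmentation}
Let $D$ be the interior of a planar block, let $\psi$ be a shrinking in a disc $B\In D$, and let $X\In\dom(\psi)$ be a smooth disc. Then $\psi$ has a factorization in $D$ that spares $X$.
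\end{proposition}
\begin{proof}
Let $U$ be the component of $\IC\setminus Z$ that contains $X$. By (S1) it also contains $\psi(X)$. We distinguish two cases.

\underline{Case 1:} $U$ is unbounded. Let $Y:=X\cup\psi(X)$. There is a continuum in $U\cup\{\infty\}$ that contains $Y$ and $\widehat\IC\setminus D$. Its complementary domains are simply connected, and finitely many of them cover $Z$. Hence there are pairwise disjoint smooth discs $D_1,\dots,D_n\In D\setminus Y$ whose interiors cover $Z$. Let $Z_i:=Z\cap D_i$.

Each chamber $W$ is a plane or a half-plane and so has only one end. Thus $\overline W\setminus W$ is a decreasing intersection of continua. It is a connected subset of $Z$ and lies in a single $Z_i$. Let $\psi_i$ be the part of $\psi$ on the chambers with $\overline W\setminus W\In Z_i$. These chambers are components of $B\setminus Z_i$. The bounded components of $\IC\setminus Z_i$ lie in $D_i$ and are components of $\IC\setminus Z$. Therefore $\psi_i$ extends by the identity to a shrinking in $B$ with compact set $Z_i$.

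We choose $g_i\in\GG(D\setminus D_i)$ that pushes $Y$ so far towards $\partial D$ that $g_i(Y)\cap B=\emptyset$. By Lemma~\ref{lem:operations}~(3) we get a factorization $\psi_i=g_i'\circ\psi_i\circ g_i$ that spares $Y$. The composition of the $\psi_i$ extends $\psi$, and all intermediate images of $X$ under the $\psi_i$ lie in $Y$. So these factorizations together spare $X$.

\underline{Case 2:} $U$ is bounded, and hence enclosed. It suffices to factor $\psi$ into shrinkings and inverse shrinkings whose carriers are discs in $D\setminus\{q_U\}$. Indeed, some neighborhood of $q_U$ then misses all these carriers and is fixed by all factors. We can move $X$ into this neighborhood by some $g\in\GG(U)$ and apply Lemma~\ref{lem:operations}~(3).

We divide the chambers into at most three families: $U$ alone, if it is a chamber; one chamber with a mouth, if there is any; and all others. It is enough to treat the corresponding parts of $\psi$ separately.

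For each of the last two families, the mouths lie in a closed arc of $\partial B$, namely in the closure or in the complement of the selected mouth. Let $R$ be obtained from $B$ by removing the interior of a small round disc in $U$ around $q_U$. By Lemma~\ref{lem:operations}~(2) both parts are shrinkings in the annulus $R$, and by (S3) we can apply Proposition~\ref{prop:unwinding}.

Finally, let $U$ be a chamber and let $\psi_U$ be the corresponding part. We straighten $\overline{\gamma_U}$ to a segment by a homeomorphism of the plane and take a thin lens around this segment. This yields a disc $L$ with $\gamma_U\In L^\circ$ such that $L\setminus U$ consists of the two endpoints of $\gamma_U$, which lie on $\partial L$, and such that $\psi_U$ is the identity near $L\cap U$. Let $B'\In D$ be a disc with $B$ in its interior, and let $R:=B'\setminus L^\circ$.

The set $U\setminus L^\circ$ consists of two closed half-planes $W_1,W_2$, one on each side of $\gamma_U$. They are components of $R\setminus Z$, and their mouths are the two arcs of $\partial L\cap U$. The injective map $\psi_U$ fixes a neighborhood of $L\cap U$ pointwise, so it sends each $W_j$ into itself. Hence it is the composition of two shrinkings in $R$ with the single chambers $W_1$ and $W_2$; property (S3) is inherited because $W_j\In U$. By the second sentence of (S3), each $W_j$ has bounded winding around $q_U\in L^\circ$. So Proposition~\ref{prop:unwinding} applies to both.
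\end{proof}

The factors can be split again, and there is no reason for this process to stop. Theorem~\ref{thm:blocks} allows us to continue it forever.

\begin{theorem}[Realization]\label{thm:realization}
For every shrinking $\psi$ in a disc there is a planar field $f$ such that $\Phi_f(x)=\{\psi(x)\}$ and $\Phi_f^{-1}(\psi(x))=\{x\}$ for all $x\in\dom(\psi)$.
\end{theorem}
\begin{proof}
Let $X_1,X_2,\dots$ be round discs whose union is $\dom(\psi)$. We construct a tree of blocks level by level. Each node $v$ gets a label $\psi_v$, which is a shrinking or an inverse shrinking whose carrier is a disc in $B_v^\circ$. We maintain the following property: if the words are expanded down to level $k$ and the nodes of this level are replaced by their labels, then the result is a factorization of $\psi$. The root gets the label $\psi$ and a large block.

Let $v$ be a node of level $k-1$, and let $X$ be the image of $X_k$ under the factors that precede $v$ in the factorization of this level. Then $X$ is a smooth disc in $\dom(\psi_v)$. By Proposition~\ref{prop:fragmentation} and the remark before it, $\psi_v$ has a factorization in $B_v^\circ$ that spares $X$. We can assume that it is non-empty, and we take it as the word of $v$. Each factor with a carrier becomes a child that is labelled with this factor. Its block is a smooth disc in $B_v^\circ$ that contains the carrier in its interior and misses the image of $X$ under the preceding factors.

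Let $x\in X_k$, and follow $x$ through the factorization of level $k$. Whenever it arrives at a node $w$ of this level, its current image lies outside $B_w$. Such a point is fixed by $\psi_w$, and $[B_w]$ relates it only to itself, in both directions. Hence $\Gamma^k(x)=\{\psi(x)\}$ and $(\Gamma^k)^{-1}(\psi(x))=\{x\}$. The field $f$ given by Theorem~\ref{thm:blocks} satisfies $\Phi_f\In\Gamma^k$ for all $k$. Since solutions exist through every point, it is as required.
\end{proof}

\section{Funnel Sections in the Plane}\label{sec:plane}

We can now prove Theorem~\ref{thm:intro} in a stronger form. The last condition below says that one equation joins any two points of $A$, while every solution that starts outside $A$ returns to its initial value.

\begin{theorem}[Characterization]\label{thm:main}
For a continuum $A\In\IR^2$ the following are equivalent:
\begin{enumerate}
\item $A$ is a funnel section in $\IR^2$.
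\item $A$ is a continuous image of a continuum of trivial shape.
\item $A$ has compact generators.
\item There is a planar field whose relation is $[A]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Evaluation at time $1$ and Fact~\ref{fact:aronszajn} show that (1) implies (2). By Proposition~\ref{prop:necessary}, (2) implies (3), and it is clear that (4) implies (1). We assume (3) and prove (4). We can assume that $A$ has more than one point.\\

\noindent{\bf The chambers.}
Let $B$ be the smallest round disc that contains $A$. Then $A\cap\partial B$ has at least two points. We take $Z:=A$, and we take all components $W_1,W_2,\dots$ of $B\setminus A$ as chambers.

The interior of $W_j$ is a complementary domain of the continuum $A\cup\partial B$, so $W_j$ is simply connected. It contains at most one component of $\partial B\setminus A$, since a crosscut of $B^\circ$ in $W_j$ that joins two such components would separate $A$. So a chamber that meets $\partial B$ is a simply connected surface with one boundary line. It is diffeomorphic to $\IR\times[0,1)$, and its mouth has two distinct endpoints.

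In each enclosed chamber $W_j$ we mark a straight crosscut of length less than $2^{-j}$, together with its midpoint. To find such a crosscut, take a point of $\overline{W_j}$ of maximal modulus $\rho$. A line that is perpendicular to the radius through this point and passes through a sufficiently close point of $W_j$ meets $\{|x|\leq\rho\}$ in a short segment. Each side of the crosscut, together with the crosscut, is again diffeomorphic to $\IR\times[0,1)$.\\

\noindent{\bf Bounded winding.}
We verify (S3). Let $U$ be an enclosed chamber, let $q:=q_U$, and let $C$ be a generator of $A$ at $q$. Let $\ell_0$ be the segment from an endpoint of $\gamma_U$ to $q$, without $q$. Let $\ell_\infty$ be a ray that leaves $B$ orthogonally at a point of $A\cap\partial B$. Both start in $A$, so they have lifts under $w\mapsto q+e^w$ that start in $C$. Along these lifts the imaginary part is bounded, and the real part tends to $-\infty$ and $+\infty$, respectively.

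Let $\Lambda$ be the union of $C$ and the two lifts, and choose $N$ with $|\operatorname{Im}w|<N$ on $\Lambda$. For large $t$, the set $\Lambda$ contains a continuum that joins the left and right sides of $[-t,t]\times[-N,N]$ within this rectangle. Hence $\Lambda$ meets every path from the line $\operatorname{Im}w=-N$ to the line $\operatorname{Im}w=N$. On a path that misses all translates $\Lambda+2\pi ik$, the imaginary part therefore has oscillation at most $2N+2\pi$.

The chambers other than $U$ and the two sides of $\gamma_U$ are simply connected and miss $A\cup\ell_0\cup\ell_\infty\cup\{q\}$. So they have lifts that miss all translates of $\Lambda$, and they have bounded winding around $q$.\\

\noindent{\bf Shrinking to a Peano continuum.}
Each $W_j$ consists of one or two of the half-planes described above. For each of them we take a diffeomorphism $\varphi$ from $\IR\times[0,1)$ onto it and put $\psi:=\varphi\circ\sq_\eta\circ\varphi^{-1}$ there, with $\eta$ so small that
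\[|\varphi(s,t)-\varphi(s,0)|\leq\frac{2^{-j}}{1+|s|}\quad\text{for }0\leq t\leq\eta(s).\]
Outside $B$ we let $\psi$ be the identity. Then $\psi$ is a shrinking in $B$. The image of each half-plane is a thin region between the mouth or crosscut and a second arc with the same endpoints, which stays within distance $2^{-j}$ of the first.

Let $P:=\IC\setminus\psi(\IC\setminus A)$. Its complementary domains in $\widehat\IC$ are homeomorphic to those of $A$. So they are simply connected, and $P$ is a continuum. The bounded ones are the Jordan domains $\psi(W_j)$ for enclosed $W_j$, which have diameter at most $3\cdot2^{-j}$. The boundary of the unbounded one arises from $\partial B$ by replacing each mouth with the corresponding second arc. If there are infinitely many of these arcs, then their diameters tend to zero. Hence this boundary is a continuous image of a circle and is locally connected. By Fact~\ref{fact:plane}~(4), $P$ is a Peano continuum.\\

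\noindent{\bf The field.}
Let $f$ be given by Theorem~\ref{thm:realization} for $\psi$. A solution of $f$ starts in $A$ if and only if it ends in $P$. By Proposition~\ref{prop:peano} there is a field $g$ with $\Phi_g=[P]$. The relation of $f*g*\overline f$ is $\Phi_f^{-1}\circ[P]\circ\Phi_f$. It relates a point outside $A$ only to itself, in both directions. It contains $A\times A$, since every point of $A$ reaches some point of $P$ under $\Phi_f$. So it equals $[A]$.
\end{proof}

Condition (2) is preserved by continuous maps, and by Fact~\ref{fact:aronszajn} it holds for funnel sections in every dimension. This gives the following answer to the question of Pugh and Wu on topological invariance.

\begin{corollary}[Topological invariance]
Every planar continuum that is a continuous image of a funnel section in some $\IR^m$ is a funnel section in $\IR^2$. In particular, if two planar continua are homeomorphic, then either both or neither of them are funnel sections in $\IR^2$.
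\end{corollary}

It also follows that additional variables are of no use for planar sets.

\begin{corollary}[Independence of dimension]
If $A\In\IR^2$ and $A\times\{0\}$ is a funnel section in $\IR^2\times\IR^k$ for some $k$, then $A$ is a funnel section in $\IR^2$.
\end{corollary}

\section{Conclusions}

We have characterized the funnel sections of continuous differential equations in the plane. The only obstruction is the one that is visible in Pugh's spiral: the continuum cannot be covered with a bounded amount of winding around some point of its complement.

Theorem~\ref{thm:blocks} and Proposition~\ref{prop:peano} hold in every dimension. The unwinding argument is strictly two-dimensional, and we make no claim about a characterization in higher dimensions. Our construction also gives no control of the modulus of continuity, so one can ask which planar continua are funnel sections of H\"older continuous fields. Finally, one could study the computational content of Theorem~\ref{thm:main} in the sense of \cite{BLMP19} and ask what information on $A$ and its generators is needed in order to compute a corresponding field.

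\end{document}
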